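\documentclass[12pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\EE{{\mathbb E}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\one{{\mathbf 1}}
\newcommand\Tr{\mathrm{Tr}\,}

\begin{document}
\title{Doubly regular tournaments maximize\\ cycles of a given length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exact maximum number of directed cycles of length $\ell$ in an $n$-vertex tournament. Let $n$ be large and such that a doubly regular tournament of order $n$ exists, and let $5\le\ell\le\varepsilon n$, where $\varepsilon>0$ is an absolute constant. We show that if $\ell$ is not divisible by four, then every doubly regular tournament has more cycles of length $\ell$ than any tournament that is not doubly regular. If $\ell$ is divisible by four, the same holds when $\ell(\pi/2)^\ell\ge 9n$ and fails when $\ell(\pi/2)^\ell\le 8n$. We also show that the maximum number of cycles determines whether a skew Hadamard matrix of order $n+1$ exists, and we solve the analogous problem for paths.
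\end{abstract}

\section{Introduction}

Which $n$-vertex tournaments contain the most directed cycles of length $\ell$? For odd $n$, the answer is classical when $\ell\le4$. Cyclic triangles are maximized by regular tournaments~\cite{KenB40,Sze43}. Cycles of length four are maximized by the \emph{carousel tournament}~\cite{BeiH65,Col64}, in which the vertex $i\in\ZZ_n$ is joined to $i+1,\ldots,i+(n-1)/2$.

For longer cycles, the problem is understood asymptotically. Komarov and Mackey~\cite{KomM17} treated $\ell=5$. Grzesik, Kr\'al', Lov\'asz and Volec~\cite{GKLV} proved that the random tournament is asymptotically optimal for a fixed $\ell$ if and only if $\ell$ is not divisible by four. Fang and Huang~\cite{FanH26} proved that the carousel is asymptotically optimal for the remaining fixed lengths, and Divoux and Wang~\cite{DivW26} found the asymptotics for Hamilton cycles. When $\ell$ is not divisible by four, the leading term says little about the extremal tournaments. It is attained by all quasirandom tournaments, and for odd $\ell$ by all regular ones.

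The known exact results for $\ell\ge5$ are due to Savchenko. A regular tournament is \emph{doubly regular} if every two vertices have the same number of common out-neighbors. Savchenko showed that these tournaments maximize the number of cycles of length five among all tournaments of the same order~\cite{Sav24a}, and of length six among regular ones~\cite{Sav16}. He also studied lengths seven and eight in regular tournaments~\cite{Sav17,Sav24b}. Doubly regular tournaments of order $n$ exist if and only if there is a skew Hadamard matrix of order $n+1$~\cite{ReiB72}. They exist for every prime power $n\equiv3\pmod4$, and conjecturally for every $n\equiv 3\pmod 4$.

We obtain an exact result for all lengths up to a linear function of $n$, apart from $O(\log n)$ short lengths divisible by four. Write $c_\ell(T)$ for the number of cycles of length $\ell$ in $T$, and $C(n,\ell)$ for its maximum over $n$-vertex tournaments. The absolute constants $\varepsilon>0$ and $n_0$ are the same in all four theorems below. We call $\ell$ \emph{admissible} if $5\le\ell\le\varepsilon n$, and either $\ell$ is not divisible by four or $\ell(\pi/2)^\ell\ge9n$.

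\begin{theorem}\label{thm:main}
Let $n\ge n_0$ and let $\ell$ be admissible. If $T_0$ and $T$ are $n$-vertex tournaments, $T_0$ is doubly regular and $T$ is not, then $c_\ell(T)<c_\ell(T_0)$.
\end{theorem}

So the exceptional behavior of lengths divisible by four ends at about $\log_{\pi/2}n$. The next theorem shows that this threshold is sharp: for each $n$, the two theorems leave at most one length $\ell\le\varepsilon n$ with $\ell\ge5$ undecided.

\begin{theorem}\label{thm:sharp}
Let $n\ge n_0$ be odd and let $\ell$ be divisible by four. If $\ell(\pi/2)^\ell\le8n$, then the $n$-vertex carousel has more cycles of length $\ell$ than any doubly regular tournament of order $n$.
\end{theorem}

Theorem~\ref{thm:main} follows from a result that holds for all large odd $n$. It involves a number $U(n,\ell)$, defined by a finite sum in Section~\ref{sec:exp}, which for fixed $\ell$ is a Laurent polynomial in $n$.

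\begin{theorem}\label{thm:value}
There is an absolute constant $c>0$ such that the following holds for every tournament $T$ of odd order $n\ge n_0$ and every admissible $\ell$.
\begin{itemize}
\item[(i)] If $T$ is doubly regular, then $c_\ell(T)=(1+O(\ell n^{-9/2}))\,U(n,\ell)$.
\item[(ii)] Otherwise, $c_\ell(T)\le(1-c\ell n^{-4})\,U(n,\ell)$.
\end{itemize}
\end{theorem}

In particular, for each fixed $\ell\ge5$ not divisible by four and all large odd $n$, a skew Hadamard matrix of order $n+1$ exists if and only if $C(n,\ell)\ge U(n,\ell)-n^{\ell-17/4}$. Hence, the exact problem cannot be solved for all $n$ without deciding the existence of large skew Hadamard matrices.

The method also applies to directed paths, for which Sah, Sawhney and Zhao~\cite{SSZ} proved the asymptotically tight bound when the length is fixed. Here no lengths are exceptional.

\begin{theorem}\label{thm:path}
Let $n\ge n_0$ and $5\le\ell\le\varepsilon n$. Every doubly regular tournament of order $n$ has more $\ell$-vertex directed paths than any $n$-vertex tournament that is not doubly regular.
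\end{theorem}

We do not determine which of the doubly regular tournaments is the best, nor the extremal tournaments for orders that admit no doubly regular tournament. Some upper bound on $\ell$ is expected to be necessary, since the carousel is conjectured to have the most Hamilton cycles~\cite{Wor26}.

The spectral approach to this problem comes from~\cite{GKLV,Sav16}. It counts closed walks, and when $\ell$ is linear in $n$, only an exponentially small fraction of them are cycles. We remove the repeated vertices by M\"obius inversion and treat the resulting sum as a polymer partition function, a standard tool of statistical mechanics~\cite{GruK71,KotP86}. The main work is to show that each term differs from its doubly regular value by an amount controlled by a single spectral quantity.

\section{Preliminaries}

Throughout, $T$ is a tournament on $[n]$ and $n$ is odd. Constants hidden by $O(\cdot)$ are absolute. Expectations are over independent uniform elements of $[n]$. For vectors, we set $\langle f,g\rangle=\EE_xf(x)g(x)$ and $\|f\|^2=\langle f,f\rangle$. The symbol $\|\cdot\|_F$ is the usual Frobenius norm, $\one$ is the all-one vector and $J$ is the all-one matrix.

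\subsection{Spectral properties of tournaments}

Let $S(x,y)$ be $1$ if $x\to y$, $-1$ if $y\to x$, and $0$ if $x=y$. Set $B=S/n$, $b=B\one$ and $\beta=\|b\|$. The vector $S\one$ is integral, so $\beta=0$ if $T$ is regular and $\beta^2\ge n^{-3}$ otherwise.

Since $B$ is skew-symmetric of odd order, the eigenvalues of $-B^2$ can be listed as $0,\xi_1,\ldots,\xi_{n-1}$. The numbers $\xi_i$ are non-negative and their mean is $1/n$. Let $\lambda=\max_i\sqrt{\xi_i}$ be the operator norm of $B$, and define
\[V=\sum_{i=1}^{n-1}\left(\xi_i-\frac1n\right)^2\qquad\mbox{and}\qquad D=\beta^2+\frac Vn.\]
We call $D$ the \emph{defect} of $T$. Note that $V\le1$ and $n^{-1/2}\le\lambda\le n^{-1/2}+V^{1/4}$. We write $\Lambda=2/\pi$.

We need two results from~\cite{GKLV}. The first is the bound on the spectral radius of skew-symmetric matrices. The second is the description of the extremal tournament limits, restated using compactness.

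\begin{proposition}[\cite{GKLV}]\label{prop:gklv}
Every tournament satisfies $\lambda\le\Lambda$. Moreover, for every $\ell\ge3$ not divisible by four and every $\eta>0$, there is $\eta'>0$ such that every large enough tournament with $c_\ell(T)\ge(1-\eta')n^\ell/(\ell2^\ell)$ satisfies $\beta\le\eta$, and also $\lambda\le\eta$ if $\ell$ is even.
\end{proposition}

Let $Q=S^2+nI-J$. The tournament $T$ is doubly regular if and only if $Q=0$. The matrix $S^2+nI$ has squared Frobenius norm $n^4V+n^2$, and its entries sum to $n^2-n^3\beta^2$. Hence,
\begin{equation}\label{eq:delta}
\delta:=n^{-4}\|Q\|_F^2=V+2\beta^2/n\le V+\beta^2\le nD.
\end{equation}

\begin{lemma}\label{lm:gap}
If $T$ is doubly regular, then $D=0$. Otherwise, $D\ge n^{-4}/2$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:delta}. For the second, we may assume that $T$ is regular. Then $Q$ is a non-zero symmetric integer matrix, $QS=SQ$ and $JQ=0$. Let $\Delta=\|Q\|_F^2$ and let $r$ be the number of non-zero rows of $Q$. Some non-zero column $w$ of $Q$ has at most $\Delta/r$ non-zero entries. The vector $Sw$ is a column of $QS$, so it has at most $r$ non-zero entries. The Cauchy--Schwarz inequality gives $\|Sw\|^2\le\Delta\|w\|^2$. On the other hand,
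\[\|Sw\|^2=n\|w\|^2-\langle w,Qw\rangle\ge(n-\sqrt\Delta)\|w\|^2.\]
Thus $\Delta\ge n/2$, and $D=\Delta/n^5\ge n^{-4}/2$.
\end{proof}

The non-negative matrix $K=B+J/n$ controls tournaments that are far from regular.

\begin{lemma}\label{lm:irreg}
The spectral radius $r$ of $K$ is at most $(1+\beta^2/4)^{-1}$, and $\Tr K^\ell\le2r^{\ell-2}$ for $\ell\ge2$.
\end{lemma}

\begin{proof}
Let $f$ be a non-negative unit eigenvector for $r$. As $r=\langle f,Kf\rangle=\langle f,\one\rangle^2$, we have $f=\sqrt r\,\one+g$ with $g\perp\one$ and $\|g\|^2=1-r$. Taking the inner product of $Kf=rf$ with $b$, which is orthogonal to $\one$, gives
\[\sqrt r\,\beta^2=\langle rg-Bg,b\rangle\le2\beta\sqrt{1-r}.\]
This yields the first claim. The second holds because the squared moduli of the eigenvalues of $K$ sum to at most $\|K\|_F^2\le2$.
\end{proof}

\subsection{Polymer partition functions}

Consider a finite family of objects $\gamma$, called \emph{polymers}. Each has a non-empty support $X_\gamma$ in a finite set $\Omega$ and a real weight $w_\gamma$. For $X\subseteq\Omega$, let $\Xi_w(X)$ be the sum of $\prod_\gamma w_\gamma$ over all sets of polymers whose supports are disjoint subsets of $X$. The next lemma is standard~\cite{GruK71,KotP86}, and we include its short proof.

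\begin{lemma}\label{lm:polymer}
Let $0<a\le1$. Suppose that the weights $w$ satisfy
\begin{equation}\label{eq:kp}
\sum_{\gamma:\,i\in X_\gamma}|w_\gamma|\exp(a|X_\gamma|)\le a/2\qquad\mbox{for every }i\in\Omega.
\end{equation}
Then $\Xi_w(\Omega)>0$ and $|\log\Xi_w(\Omega)|\le a|\Omega|$. If weights $w'$ also satisfy \eqref{eq:kp}, then
\[\log\frac{\Xi_w(\Omega)}{\Xi_{w'}(\Omega)}=\sum_\gamma r_\gamma(w_\gamma-w'_\gamma)\]
for some positive reals $r_\gamma$ with $|\log r_\gamma|\le a|X_\gamma|$.
\end{lemma}

\begin{proof}
For $i\in X$, we have $\Xi_w(X)=\Xi_w(X\setminus\{i\})+\sum_\gamma w_\gamma\Xi_w(X\setminus X_\gamma)$, where the sum is over polymers with $i\in X_\gamma\subseteq X$. By induction on $|X|$ and \eqref{eq:kp}, the ratio $\Xi_w(X)/\Xi_w(X\setminus\{i\})$ lies in $[1-a/2,1+a/2]$. So its logarithm is at most $a$ in absolute value, which gives the first claim. For the second, note that \eqref{eq:kp} holds on the segment between $w$ and $w'$. The derivative of $\log\Xi_w(\Omega)$ with respect to $w_\gamma$ is $\Xi_w(\Omega\setminus X_\gamma)/\Xi_w(\Omega)$, and we apply the mean value theorem.
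\end{proof}

\section{Signed densities of multigraphs}

For a directed multigraph $G$, possibly with loops, define
\[t(G)=\EE\prod_{vw\in E(G)}S(x_v,x_w).\]
Reversing an edge changes only the sign of $t(G)$. In this section, we compare $t(G)$ with a number $t^\circ(G)$ that depends on $G$ and $n$ but not on $T$.

We begin with paths. Let $B_k(x,y)=n(B^k)_{xy}$. This is the average of the product of the values of $S$ along a walk of length $k$ from $x$ to $y$. With $h=\lfloor(k-1)/2\rfloor$, let
\[B_k^\circ(x,y)=\begin{cases}(-1/n)^h\,S(x,y)&\mbox{if $k$ is odd,}\\(-1/n)^h\,(1/n-1_{x=y})&\mbox{if $k$ is even.}\end{cases}\]
Set $R_k=B_k-B_k^\circ$ and $d_k(x)=R_k(x,x)$. For even $k$, also set
\[\phi_k(\xi)=\sum_{i=0}^{k/2-2}(i+1)n^{-i}\xi^{k/2-2-i}\quad\mbox{and}\quad V_k=\sum_{i=1}^{n-1}\phi_k(\xi_i)\left(\xi_i-\frac1n\right)^2.\]
We have $V_2=0$, $V_4=V$, $V_6\ge2V/n$, and $0\le V_k\le k^2\lambda^{k-4}V$ in general.

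\begin{lemma}\label{lm:kernel}
The following holds for every $k\ge1$.
\begin{itemize}
\item[(a)] The values of $|B_k|$ and $|B_k^\circ|$ are at most $\Lambda^{k-2}$.
\item[(b)] $(\EE_{x,y}R_k^2)^{1/2}\le k\Lambda^{k-2}\sqrt\delta$.
\item[(c)] $d_k=0$ unless $k$ is even and $k\ge4$, in which case $\|d_k\|\le k\lambda^{k-3}\sqrt V$ and $\EE d_k=(-1)^{k/2}V_k$.
\item[(d)] $|\EE_{x,y}R_k|\le\Lambda^{k-2}\beta^2$ and $\EE_{x,y}S(x,y)R_k(x,y)=-\EE d_{k+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S_x$ be the $x$-th column of $S$, so $\|S_x\|^2=1-1/n$. For $k\ge2$, we have $B_k(x,y)=-\langle S_x,B^{k-2}S_y\rangle$. Together with $n^{-1/2}\le\Lambda$, this gives (a).

Let $P=B^{2h}-(-1/n)^hI$. Since $|\xi_i^h-n^{-h}|\le h\lambda^{2h-2}|\xi_i-1/n|$, we get
\[\|PB^p\|_F\le h\lambda^{2h-2+p}\sqrt V\qquad\mbox{for }p\in\{1,2\}.\]
The matrix $R_k$ equals $nPB$ for odd $k$, and $nPB^2+(-1/n)^hQ/n$ for even $k$. This gives (b).

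For odd $k$, both $B_k$ and $B_k^\circ$ vanish on the diagonal. For even $k$, we have $d_k(x)=-\langle S_x,PS_x\rangle$. So $d_2=0$ and $\|d_k\|^2\le\EE_x\|PS_x\|^2=\|PB\|_F^2$. Moreover,
\[\EE d_k=(-1)^{k/2}\sum_i(\xi_i^{k/2}-n^{-k/2}).\]
Expand $\xi^{k/2}$ around $1/n$. The linear terms sum to zero, and the remainder is $\phi_k(\xi)(\xi-1/n)^2$. This proves (c).

Finally, $\EE B_k^\circ=0$ and $\EE B_k=\langle\one,B^k\one\rangle$, which is zero for odd $k$ and $-\langle b,B^{k-2}b\rangle$ for even $k$. Also, $\EE\,SB_k=-\Tr B^{k+1}$ and $\EE\,SB_k^\circ=-B^\circ_{k+1}(x,x)$. This proves (d).
\end{proof}

Now let $G$ be connected, with $e\ge1$ edges. A \emph{leaf} is a vertex of degree one, and a \emph{node} is a vertex whose degree is not two. If $G$ is a cycle, we declare one of its vertices to be a node. The nodes cut $G$ into $\theta$ paths, possibly closed, which we call \emph{threads}. The \emph{skeleton} of $G$ is the multigraph on the nodes with one edge for each thread. If the $i$-th thread has length $k_i$ and ends $v_i$ and $w_i$, then
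\begin{equation}\label{eq:skeleton}
t(G)=\pm\,\EE\prod_{i=1}^\theta B_{k_i}(x_{v_i},x_{w_i}).
\end{equation}
The \emph{cyclomatic number} of $G$ is $e-|V(G)|+1$.

\begin{lemma}\label{lm:leaf}
We have $|t(G)|\le\Lambda^{e-2\theta}\beta^p$ whenever $p\in\{0,1,2\}$ and $G$ has at least $p$ leaves. If $G$ has exactly one leaf and cyclomatic number one, then $t(G)=O(e\Lambda^e\sqrt n\,D)$.
\end{lemma}

\begin{proof}
If $G$ is a path, then $|t(G)|=|\langle\one,B^e\one\rangle|\le\Lambda^{e-2}\beta^2$. Otherwise, distinct leaves lie on distinct threads. Averaging over the leaf turns such a thread into the function $\pm B^k\one$, whose norm is at most $\Lambda^{k-1}\beta$. We apply the Cauchy--Schwarz inequality to $p$ of these functions and Lemma~\ref{lm:kernel}(a) to the other threads.

In the last case, $G$ is a cycle of length $r$ with a pendant path of length $k$. Hence,
\[\pm t(G)=B_r^\circ(x,x)\langle\one,B^k\one\rangle+\langle d_r,B^k\one\rangle=O\bigl(e\Lambda^e(\beta^2+\beta\sqrt V)\bigr),\]
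and $\beta\sqrt V\le\sqrt n\,D$.
\end{proof}

\begin{lemma}\label{lm:core}
Suppose that $G$ has no leaf and its cyclomatic number is at most five. There is a polynomial $t^\circ(G)$ in $1/n$, independent of $T$, such that $t^\circ(G)=O(\Lambda^e)$ and $t(G)-t^\circ(G)=O(e^2\Lambda^e\kappa)$, where we may take
\begin{itemize}
\item[(a)] $\kappa=V+\beta^2$ if $G$ has at most two nodes,
\item[(b)] $\kappa=\sqrt\delta+\beta$ if $G$ has at most three nodes or cyclomatic number at most three, and
\item[(c)] $\kappa=\sqrt\delta+\beta+\lambda$ in all cases.
\end{itemize}
In case (a), $t^\circ(G)$ is obtained from \eqref{eq:skeleton} by replacing each $B_{k_i}$ with $B^\circ_{k_i}$.
\end{lemma}

\begin{proof}
The skeleton has at most eight vertices and twelve edges. Replace the factors $B_{k_i}$ in \eqref{eq:skeleton} with $B_{k_i}^\circ$ one at a time. By Lemma~\ref{lm:kernel}, the total error is $O(e\Lambda^e\sqrt\delta)$. The result is a sum of $O(1)$ terms $\pm n^{-p}t(H)$, where $n^{-p}=O(\Lambda^e)$ and $H$ is a minor of the skeleton. We simplify these terms by applying, as long as possible, the first applicable rule of the following list.
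\begin{enumerate}
\item If $H$ has a loop, then $t(H)=0$.
\item An isolated vertex can be deleted.
\item Two parallel edges contribute the factor $\pm(1-1_{x=y})$. So they can be deleted, with a second term in which their ends are also identified.
\item If $H$ has a leaf, then $|t(H)|\le\beta$, and we discard the term.
\item A vertex of degree two contributes the factor $\pm B_2$. We replace it with $\pm(1/n-1_{x=y})$, making an error of at most $2\sqrt\delta$.
\end{enumerate}
Each identification of two vertices produces a factor $1/n$, and every new graph is a smaller minor of the skeleton. After $O(1)$ steps, each remaining $H$ is either the graph with no vertices or a simple graph with minimum degree at least three. Define $t^\circ(G)$ to be the sum of the terms of the former kind.

A graph $H$ of the latter kind satisfies $|t(H)|\le\lambda$, as can be seen by fixing all variables except for the two ends of one edge. This proves (c). In case (b), the only possible such minor is $K_4$. We have $t(K_4)=0$, because exchanging two variables changes the sign of the product. This proves (b).

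In case (a), Rule 5 is never used, and Rule 4 is used only for a single edge, whose density is zero. So the simplification is exact, and the last claim of the lemma follows. To prove (a), substitute $B_{k_i}=B_{k_i}^\circ+R_{k_i}$ in \eqref{eq:skeleton} and expand. The terms with at least two factors $R_{k_i}$ are $O(e^2\Lambda^e\delta)$ by the Cauchy--Schwarz inequality. In a term with one factor $R_k$, the product of the other factors is a linear combination of $1$, $1_{x=y}$ and $S(x,y)$ with coefficients $O(\Lambda^{e-k})$. The resulting expectations are, up to sign, among
\[\EE R_k,\quad \EE\,SR_k,\quad \EE d_k,\quad \EE d_k/n,\quad\langle d_k,b\rangle.\]
Each of them is $O(k^2\Lambda^k(V+\beta^2))$ by Lemma~\ref{lm:kernel}.
\end{proof}

We set $t^\circ(G)=1$ if $G$ is a single vertex with no edge. For all other connected $G$ not covered by Lemma~\ref{lm:core}, we set $t^\circ(G)=0$.

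\section{Expansion of the number of cycles}\label{sec:exp}

Let $\ell\ge5$ and $\rho=\ell/n$. We work with
\[Z=\frac{\ell\,2^\ell}{n^\ell}\,c_\ell(T)=\EE\Bigl[1_{x_1,\ldots,x_\ell\text{ distinct}}\prod_{i\in\ZZ_\ell}\bigl(1+S(x_i,x_{i+1})\bigr)\Bigr].\]
Note that $Z\le\Tr K^\ell$. By M\"obius inversion, the indicator equals the sum of $\mu(\pi)$ over all partitions $\pi$ of $\ZZ_\ell$ such that $x$ is constant on each block. Here $\mu(\pi)$ is the product of $(-1)^{p-1}(p-1)!$ over the block sizes $p$.

A polymer is a triple $\gamma=(X,F,\pi)$. Its support $X\subseteq\ZZ_\ell$ has size $u\ge2$, $F$ is a set of edges $(i,i+1)$ with both ends in $X$, and $\pi$ is a partition of $X$. We require that the multigraph $G_\gamma$, obtained from $(X,F)$ by identifying the vertices in each block of $\pi$, is connected. Let $m=u-|\pi|$, and define
\[w_\gamma=\mu(\pi)n^{-m}t(G_\gamma)\qquad\mbox{and}\qquad w^\circ_\gamma=\mu(\pi)n^{-m}t^\circ(G_\gamma).\]
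Expanding the indicator and the product, and splitting each term into connected components, gives $Z=\Xi_w(\ZZ_\ell)$. We define
\[Z^\circ=\Xi_{w^\circ}(\ZZ_\ell)\qquad\mbox{and}\qquad U(n,\ell)=\frac{n^\ell}{\ell\,2^\ell}\,Z^\circ.\]

The polymer $\gamma_0$ formed by the whole cycle with $m=0$ is treated separately. Let $Y$ and $Y^\circ$ be the two partition functions with $\gamma_0$ omitted. Then $Z=Y+\Tr B^\ell$ and $|Z^\circ-Y^\circ|\le n^{1-\ell/2}$. By Lemma~\ref{lm:kernel}(c),
\begin{equation}\label{eq:whole}
Z-Z^\circ=Y-Y^\circ+\begin{cases}0&\mbox{if $\ell$ is odd,}\\(-1)^{\ell/2}V_\ell&\mbox{if $\ell$ is even.}\end{cases}
\end{equation}

If $F$ is not the whole cycle, then $(X,F)$ consists of $j\ge1$ paths, possibly of length zero. In this case, the \emph{order} of $\gamma$ is $s=m-j+1$, which is the cyclomatic number of $G_\gamma$. If $F$ is the whole cycle, we set $j=0$ and $s=m$. In that case, $G_\gamma$ has no leaf, its cyclomatic number is $m+1$, and it has at most $m$ nodes when $m\ge1$.

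At most $2m$ elements of $X$ lie in blocks of size at least two. So $G_\gamma$ has $\theta\le3m+1$ threads, and it has $e\ge u-m-1$ edges. Define
\[W_\gamma=|\mu(\pi)|\,n^{-m}\Lambda^{-7m}(0.7)^u.\]
For $a\le0.04$, we have $\Lambda\exp(a)\le2/3$, and therefore
\begin{equation}\label{eq:W}
|\mu(\pi)|\,n^{-m}u^3\exp(au)\,\Lambda^{e-2\theta}=O(W_\gamma).
\end{equation}

\begin{lemma}\label{lm:count}
If $\rho$ is at most a suitable absolute constant and $\sigma\in\{0,\ldots,5\}$, then
\[\sum_{\gamma:\,s\ge\sigma}W_\gamma=O(\ell n^{-\sigma})\qquad\mbox{and}\qquad\sum_{\gamma:\,s\ge\sigma,\ m>\sigma}W_\gamma=O(\rho\ell n^{-\sigma}).\]
\end{lemma}

\begin{proof}
In this proof, $C$ denotes absolute constants. Fix $m$ and $j\ge1$. For a given $u$, there are at most $\binom\ell j\binom{u-1}{j-1}$ choices of $(X,F)$. The sum of $|\mu(\pi)|$ is at most the number of permutations of $X$ with $u-m$ cycles. This number is the $m$-th elementary symmetric polynomial of $1,\ldots,u-1$, so it is at most $u^{2m}/m!$. We have $j-1\le m$ and $\sum_uu^p(0.7)^u\le C^{p+1}p!$. Hence, the sum of $W_\gamma$ for these $m$ and $j$ is at most
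\[C^{m+1}\frac{\ell^j}{n^m}\cdot\frac{(2m+j-1)!}{m!\,j!\,(j-1)!}\le C^{m+1}\frac{\ell^j}{n^m}\cdot\frac{m!}{j!}\le C^{m+1}\ell\rho^{j-1}\left(\frac mn\right)^s.\]
For $j=0$, the sum is at most $C^mn^{-m}\ell^{2m}(0.7)^\ell/m!\le C^{m+1}(m/n)^m$.

Since $m/n\le\rho$, both bounds are at most $C^{m+1}\ell n^{-\sigma}m^\sigma\rho^{m-\sigma}$ when $s\ge\sigma$. There are at most $m+2$ values of $j$, and $m\ge s$. Summing over $m\ge\sigma$, or over $m>\sigma$, finishes the proof.
\end{proof}

The two main terms of the expansion are
\[\Sigma_1=\sum_{q=0}^{\lfloor(\ell-3)/2\rfloor}\langle b,B^{2q}b\rangle\quad\mbox{and}\quad\Sigma_2=\sum_{i=1}^{n-1}\left(\xi_i-\frac1n\right)^2\sum_{q=0}^{\lfloor(\ell-5)/2\rfloor}(-\xi_i)^q.\]
Both are alternating sums with decreasing terms, so
\begin{equation}\label{eq:sigma}
\Sigma_1\ge(1-\Lambda^2)\beta^2\ge0.59\beta^2\qquad\mbox{and}\qquad\Sigma_2\ge(1-\Lambda^2)V\ge0.59V.
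\end{equation}

\begin{proposition}\label{prop:exp}
There is an absolute constant $A$ such that for every $a\in(0,0.04]$, there is $\eta\in(0,a]$ with the following property. If $\rho\le\eta$, then $Y^\circ>0$ and $|\log Y^\circ|\le A\rho\ell$. If in addition $\beta\le\eta$, then $Y>0$ and
\[\left|\log\frac Y{Y^\circ}+\ell\Sigma_1+\rho\Sigma_2-\Phi\right|\le A\left(a\ell D+\ell n^{-9/2}\right),\]
where $\Phi=0$ if $\ell$ is odd, and $|\Phi|\le2\ell^4\exp(a\ell)\lambda^{\ell-6}V/n$ if $\ell$ is even. Moreover, $\Phi\le6\exp(6a)V/n$ if $\ell=6$.
\end{proposition}

\begin{proof}
We first check \eqref{eq:kp}. A polymer other than $\gamma_0$ with $m=0$ is a path. For such a polymer, $w_\gamma^\circ=0$ and $u|w_\gamma|\exp(au)=O(\beta^2W_\gamma)$ by Lemma~\ref{lm:leaf} and \eqref{eq:W}. For every other polymer, both $u|w_\gamma|\exp(au)$ and $u|w^\circ_\gamma|\exp(au)$ are $O(W_\gamma)$. By rotational symmetry, the sum of $W_\gamma/u$ over the polymers of either kind that contain a given $i$ equals $1/\ell$ times the sum of $W_\gamma$ over all polymers of that kind. By Lemma~\ref{lm:count}, the left side of \eqref{eq:kp} is thus $O(\beta^2+\rho)$ for $w$ and $O(\rho)$ for $w^\circ$.

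Lemma~\ref{lm:polymer}, applied with a parameter of order $\rho$, gives the claim about $Y^\circ$. Choose $\eta\le a^2$ small enough that both $w$ and $w^\circ$ satisfy \eqref{eq:kp} with the given $a$. Then $\rho\le a$, $n^{-1/2}\le a$, and
\[\log\frac Y{Y^\circ}=\sum_{\gamma\ne\gamma_0}r_\gamma(w_\gamma-w^\circ_\gamma),\qquad r_\gamma\le\exp(au),\qquad|r_\gamma-1|\le au\exp(au).\]
We split the sum into four parts. All error terms are summed using \eqref{eq:W} and Lemma~\ref{lm:count}.

\emph{Polymers of order zero.} Here $G_\gamma$ is a tree. If it has no edge, then $w_\gamma=w^\circ_\gamma$. Otherwise, it has at least two leaves and $w^\circ_\gamma=0$. By Lemma~\ref{lm:leaf}, the polymers with $m\ge1$ contribute $O(\rho\ell\beta^2)$. For each $k\in[\ell-1]$, there are $\ell$ polymers with $m=0$ and $k$ edges, and their weight is $\langle\one,B^k\one\rangle$. These weights sum to $-\ell\Sigma_1$. The factors $r_\gamma$ change this sum by $O(a\ell\beta^2)$.

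\emph{Polymers of order one with $j\ge1$ and no leaf.} Here $G_\gamma$ is a cycle, so $|t(G_\gamma)-t^\circ(G_\gamma)|=|\EE d_e|=O(e^2\Lambda^eV)$. The polymers with $m\ge2$ contribute $O(\rho\ell V/n)$. A polymer with $m=1$ is a path of length $k\in[\ell-1]$ with its ends identified, and there are $\ell$ of them for each $k$. The difference of the weights is $-(-1)^{k/2}V_k/n$ for even $k\ge4$, and it is zero for other $k$. Since $\phi_k(\xi_i)=\xi_i^{k/2-2}+O(k^2\Lambda^k/n)$, these differences sum to $-\rho\Sigma_2+O(\rho V/n)$. The factors $r_\gamma$ change this sum by $O(a\rho V)$.

\emph{Polymers of order one with $j=0$.} Let $\Phi$ be their contribution. Each of these $\binom\ell2$ polymers consists of two cycles, of lengths $k$ and $\ell-k$, that share a vertex. Its weight is $-\frac1n\EE_xB_k(x,x)B_{\ell-k}(x,x)$. Both weights vanish unless $k$ and $\ell-k$ are even. In that case, $|B^\circ_k|\le\lambda^{k-2}$, and Lemma~\ref{lm:kernel}(c) gives
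\[n|w_\gamma-w_\gamma^\circ|\le\lambda^{k-2}V_{\ell-k}+\lambda^{\ell-k-2}V_k+\|d_k\|\,\|d_{\ell-k}\|\le3\ell^2\lambda^{\ell-6}V.\]
If $\ell=6$, then exactly six polymers have both lengths even, and each of them satisfies $w_\gamma-w^\circ_\gamma=(1-1/n)V/n$. The claims about $\Phi$ follow.

\emph{The remaining polymers.} Let $D^*=D+n^{-4}$ and $\sigma=\min\{s,5\}$. We claim that
\begin{equation}\label{eq:rest}
t(G_\gamma)-t^\circ(G_\gamma)=O\bigl(e^2\Lambda^{e-2\theta}\,n^{\sigma-1/2}D^*\bigr).
\end{equation}
If $s\ge5$, this holds because $n^4D^*\ge1$. Suppose that $1\le s\le4$ and that $G_\gamma$ has a leaf. Then \eqref{eq:rest} follows from Lemma~\ref{lm:leaf}: we use $\beta^2\le D$ if there are at least two leaves, the last part of the lemma if there is one leaf and $s=1$, and $\beta\le n^{3/2}\beta^2$ if there is one leaf and $s\ge2$. If $G_\gamma$ has no leaf, we use Lemma~\ref{lm:core}.
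\begin{itemize}
\item If $s=2$, there are at most two nodes, and $V+\beta^2\le nD$.
\item If $s=3$, case (b) applies, and $\sqrt\delta+\beta\le2\sqrt{nD^*}\le2n^{5/2}D^*$.
\item If $s=4$, case (c) applies, and we also have $\lambda\le n^{-1/2}+(nD^*)^{1/4}\le2n^{7/2}D^*$.
\end{itemize}
This proves \eqref{eq:rest}. By Lemma~\ref{lm:count}, these polymers contribute
\[O(\ell n^{-1/2}D^*)=O(a\ell D+\ell n^{-9/2}).\]
Adding the four parts proves the proposition.
\end{proof}

\section{Cycles of length not divisible by four}\label{sec:ck12}

We now fix the constants. Choose $a\le10^{-3}$ with $Aa\le10^{-3}$, and let $\eta$ be given by Proposition~\ref{prop:exp}. Choose $L\ge8$ such that every $\ell\ge L$ satisfies
\begin{equation}\label{eq:L}
2\ell^4\exp(a\ell)\Lambda^{\ell-6}\le10^{-3}\quad\mbox{and}\quad\frac4{\eta^2}\left(1+\frac{\eta^2}8\right)^{2-\ell}\le\frac14\exp\left(-\frac{\eta^2\ell}{20}\right).
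\end{equation}
Let $\varepsilon=\min\{\eta,\eta^2/(20A)\}$ and let $n$ be sufficiently large. For $5\le\ell\le\varepsilon n$, we then have $Y^\circ\ge\exp(-\eta^2\ell/20)$ and $Z^\circ=(1+o(1))Y^\circ$, uniformly in $\ell$. If $\ell\le\log^2n$, then $Y^\circ=1+o(1)$.

If $T$ is doubly regular, then $\beta=V=0$. So Proposition~\ref{prop:exp} and \eqref{eq:whole} give
\begin{equation}\label{eq:drt}
Z=(1+O(\ell n^{-9/2}))Z^\circ\qquad\mbox{for all }5\le\ell\le\varepsilon n.
\end{equation}
This proves Theorem~\ref{thm:value}(i). The next lemma reduces part (ii) to tournaments covered by Proposition~\ref{prop:exp}.

\begin{lemma}\label{lm:reduce}
There is an absolute constant $c_0>0$ with the following property. Suppose that $\ell$ is admissible, $T$ is not doubly regular and $Z\ge(1-c_0)Z^\circ$. Then $\beta\le\eta$, and
\[\log\frac Y{Y^\circ}\le\begin{cases}-\ell\Sigma_1-\rho\Sigma_2+0.003\,\ell D&\mbox{if $\ell\ne6$,}\\-3\beta^2+0.1\,V/n&\mbox{if $\ell=6$.}\end{cases}\]
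\end{lemma}

\begin{proof}
Let $\ell\ge L$. If $\beta>\eta$, then Lemma~\ref{lm:irreg} and \eqref{eq:L} give $Z\le Y^\circ/4$, which is impossible for $c_0\le1/2$. Also, $|\Phi|\le10^{-3}V/n$ by \eqref{eq:L}.

Let $\ell<L$. Then $\ell$ is not divisible by four, because $n$ is large, and $Z^\circ=1+o(1)$. If $c_0$ is small enough, Proposition~\ref{prop:gklv} gives $\beta\le\eta$. For even $\ell\ne6$, it also makes $\lambda$ so small that $|\Phi|\le10^{-3}V/n$.

In both cases, Proposition~\ref{prop:exp} applies. By Lemma~\ref{lm:gap}, we have $A\ell n^{-9/2}\le10^{-3}\ell D$, which gives the bound for $\ell\ne6$. For $\ell=6$, we use \eqref{eq:sigma}, $\rho\Sigma_2=6V/n$ and $\Phi\le6.04\,V/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}(ii) for $\ell$ not divisible by four]
We may assume that Lemma~\ref{lm:reduce} applies. If $\ell\ne6$, then $Y\le\exp(-\ell D/2)Y^\circ$ by \eqref{eq:sigma}. The last term in \eqref{eq:whole} is not positive, so
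\[Z-Z^\circ\le-\bigl(1-\exp(-\ell D/2)\bigr)Y^\circ.\]
If $\ell=6$, then $Y/Y^\circ\le1-\beta^2+0.2\,V/n$. Since $V_6\ge2V/n$ and $Y^\circ=1+o(1)$, the identity \eqref{eq:whole} gives $Z-Z^\circ\le-DY^\circ$. In both cases, the claim follows from $D\ge n^{-4}/2$.
\end{proof}

\section{Cycles of length divisible by four}

For these lengths, the gain $V_\ell$ in \eqref{eq:whole} competes with the loss $\rho\Sigma_2$. If $\ell\ge L$, the inner sum in $\Sigma_2$ differs from $1/(1+\xi_i)$ by at most $\Lambda^{\ell-4}\le10^{-3}$.

\begin{proof}[Proof of Theorem~\ref{thm:value}(ii) for $\ell$ divisible by four]
Since $\ell(\pi/2)^\ell\ge9n$, we have $\ell\ge L$. We may again assume that Lemma~\ref{lm:reduce} applies. As $1/(1+\Lambda^2)>0.711$, we obtain
\[Y\le\exp(-M)\,Y^\circ,\qquad\mbox{where }M=0.5\,\ell\beta^2+0.7\,\rho V.\]
Next, $\phi_\ell(\xi_i)\le\phi_\ell(\Lambda^2)\le(1+O(1/n))\Lambda^{\ell-4}$. If $\ell\le\log^2n$, then $Y^\circ=1+o(1)$ and $\Lambda^{\ell-4}\le\rho/(9\Lambda^4)<0.677\rho$. If $\ell>\log^2n$, then $\Lambda^\ell/Y^\circ\le(2/3)^\ell=o(\rho)$. In both cases,
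\[V_\ell/Y^\circ\le0.68\,\rho V\le\min\{0.98M,10^{-3}\}.\]
We have $1-\exp(-M)\ge0.99M$ for $M\le0.02$, and $1-\exp(-M)\ge0.019$ for larger $M$. Hence, \eqref{eq:whole} gives
\[Z-Z^\circ\le-0.01\min\{M,1\}\,Y^\circ.\]
The claim follows since $M\ge\ell D/2\ge\ell n^{-4}/4$.
\end{proof}

This completes the proof of Theorem~\ref{thm:value}, and hence that of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $T$ be the carousel. It is regular and $S$ is a circulant matrix. The numbers $\xi_i$ are
\[\left(\frac1n\cot\frac{(2k-1)\pi}{2n}\right)^2\le\frac{\Lambda^2}{(2k-1)^2},\qquad k=1,\ldots,\frac{n-1}2,\]
each with multiplicity two. In particular, $\lambda=(1-O(n^{-2}))\Lambda$.

If $\ell<L$, then $Z\ge1+2\Lambda^\ell-o(1)$, while the corresponding value for a doubly regular tournament is $1+o(1)$. So assume that $\ell\ge L$, and note that $\ell=O(\log n)$. We have
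\[\sum_i\frac{\xi_i^2}{1+\xi_i}\le\frac{2\Lambda^4}{1+\Lambda^2}+2\Lambda^4\sum_{k\ge2}\frac1{(2k-1)^4}<0.239,\]
so $\Sigma_2\le0.24+o(1)$. Proposition~\ref{prop:exp} and \eqref{eq:L} give $Y/Y^\circ-1\ge\log(Y/Y^\circ)\ge-0.245\rho$. On the other hand, $V_\ell\ge(2-o(1))\Lambda^\ell\ge(0.25-o(1))\rho$ and $Y^\circ=1+o(1)$. By \eqref{eq:whole}, $Z\ge(1+0.004\rho)Z^\circ$. The theorem now follows from \eqref{eq:drt}.
\end{proof}

\section{Paths}

We first need an analogue of Lemma~\ref{lm:irreg} for $\omega_k=\langle\one,K^k\one\rangle$. The first bound below adapts the argument of Sah, Sawhney and Zhao~\cite{SSZ}.

\begin{lemma}\label{lm:walk}
If $k\ge2$ and $\beta>0$, then $\omega_k\le1-\beta^2/2$ and $\omega_k\le4\beta^{-2}(1+\beta^2/8)^{-k}$.
\end{lemma}

\begin{proof}
Let $\Pi=\prod_{i=0}^{k-1}(1+S(x_i,x_{i+1}))$ and
\[g=\prod_{i=1}^{k-1}\frac{\sqrt{1-b(x_i)^2}}{1+b(x_i)}.\]
Then $\omega_k=\EE\Pi\le\frac12\EE\Pi g+\frac12\EE\Pi g^{-1}$. In $\EE\Pi g$, bound the numerators with $i\ge2$ by one, and average over $x_k,\ldots,x_2$ and $x_0$. This gives $\EE\Pi g\le\EE(1-b)\sqrt{1-b^2}$. Symmetrically, $\EE\Pi g^{-1}\le\EE(1+b)\sqrt{1-b^2}$. So $\omega_k\le\EE\sqrt{1-b^2}\le1-\beta^2/2$.

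Let $z=1+\beta^2/8$. By Lemma~\ref{lm:irreg}, the series $f=\sum_{i\ge0}z^iK^i\one$ converges. With $\omega=\langle\one,f\rangle$, we have $(I-zB)f=(1+z\omega)\one$. Hence, $\omega=(1+z\omega)p$, where
\[p=\langle\one,(I-zB)^{-1}\one\rangle=1-z^2\langle b,(I-z^2B^2)^{-1}b\rangle\le1-\beta^2/2.\]
Since $zp\le1-\beta^2/4$, we obtain $\omega_kz^k\le\omega\le4/\beta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $Z_P$ be $2^{\ell-1}n^{-\ell}$ times the number of $\ell$-vertex paths in $T$. It is the partition function of the polymers that avoid one fixed edge of the cycle $\ZZ_\ell$. Define $Z_P^\circ$ in the same way, using the weights $w^\circ$.

The proof of Proposition~\ref{prop:exp} applies to this subfamily, since \eqref{eq:kp} and all error terms were bounded through sums of absolute values. There are two changes. No polymer has $j=0$, and there are $\ell-k$ paths of length $k$ instead of $\ell$. The two main terms remain alternating sums with decreasing terms. So $|\log Z_P^\circ|\le A\rho\ell$, and for $\beta\le\eta$ we get
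\[\log\frac{Z_P}{Z_P^\circ}\le-0.59\left((\ell-2)\beta^2+(\ell-4)\frac Vn\right)+A\left(a\ell D+\ell n^{-9/2}\right).\]
If $T$ is not doubly regular, the right side is at most $-\ell D/10\le-\ell n^{-4}/20$. If $T$ is doubly regular, then $\log(Z_P/Z_P^\circ)=O(\ell n^{-9/2})$.

It remains to consider $\beta>\eta$. We use $Z_P\le\omega_{\ell-1}$ and Lemma~\ref{lm:walk}. If $\ell\ge L$, then $Z_P\le Z_P^\circ/4$ by \eqref{eq:L}. If $\ell<L$, then $Z_P\le1-\eta^2/2$, while $Z_P^\circ=1+o(1)$. In both cases, $T$ has fewer paths than any doubly regular tournament of order $n$.
\end{proof}

\end{document}
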